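\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\field}{\mathbf{k}}
\newcommand{\DD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\title[A short proof of the block decomposition theorem]{A short proof of the block decomposition theorem for multiparameter persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebovici, Lerch and Oudot showed that block-decomposability of a pointwise finite-dimensional persistence module over a product of $n$ totally ordered sets can be tested on cubes. We give a short proof of this theorem in its full generality. Along each axis, we compare the submodule of elements that eventually vanish with the submodule of elements that can be lifted indefinitely. If the two fail to be complementary on some axis, then a block splits off. If they are complementary on every axis, then an indecomposable module depends on at most one parameter. The argument is the same for all $n\geq 2$ and does not rely on the 2-parameter theorem.
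\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Persistence modules with two or more parameters need not decompose into interval modules, and admit no complete discrete invariant~\cite{CZ}. One therefore looks for checkable conditions under which the summands of a module have a simple shape. The basic example is due to Cochoy and Oudot~\cite{CO} over~$\mathbb{R}^2$, and to Botnan and Crawley-Boevey~\cite{BCB} over any product of two totally ordered sets: a pointwise finite-dimensional (pfd) module that satisfies a Mayer--Vietoris condition on every square is a direct sum of interval modules supported on quadrants and bands. Lebovici, Lerch and Oudot~\cite{LLO} extended this to $n$ parameters, with the following shapes.

\begin{defi}\label{def:block}
Let $T_1,\ldots,T_n$ be totally ordered sets. A product $B=B_1\times\cdots\times B_n$ of non-empty intervals $B_i\subseteq T_i$ is a \emph{block} if at least one of the following holds:
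\begin{itemize}
\item every $B_i$ is downward-closed (\emph{lower block});
\item every $B_i$ is upward-closed (\emph{upper block});
\item $B_i=T_i$ for all indices $i$ but at most one (\emph{band}).
\end{itemize}
A \emph{block module} is an interval module supported on a block. A module is \emph{block-decomposable} if it is isomorphic to a direct sum of block modules.
\end{defi}

These are exactly the blocks defined recursively in~\cite[Definition~3]{LLO}. Indeed, unwinding the recursion shows that either at most one factor is proper, or the proper factors are all downward-closed, or they are all upward-closed.

\begin{theorem}[{\cite[Theorems~4 and~14]{LLO}}]\label{thm:main}
Let $n\geq 2$, let $T_1,\ldots,T_n$ be totally ordered sets with at least two elements each, and let $M$ be a pfd persistence module over $T_1\times\cdots\times T_n$. The following are equivalent:
\begin{enumerate}
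\item[(i)] $M$ is block-decomposable;
\item[(ii)] for all choices of $t_i<t_i'$ in $T_i$, the restriction of $M$ to $\{t_1,t_1'\}\times\cdots\times\{t_n,t_n'\}$ is block-decomposable;
\item[(iii)] $M$ is $k$-middle exact for all $2\leq k\leq n$ (see Definition~\ref{def:mex}).
\end{enumerate}
\end{theorem}

The assumption on the size of the axes keeps (ii) from being vacuous. It plays no role in the equivalence of (i) and (iii).

\subsection{Our contributions}
We give a new proof of Theorem~\ref{thm:main}. The substantial implication is (iii)$\Rightarrow$(i). The proof in~\cite{LLO} sorts modules by the least dimension of cubes on which their Koszul complexes are fully exact. It involves a reduction to finite grids, a lemma for extending block submodules, Kan extensions from star-shaped subposets called claws, the 2-parameter theorem, and an induction on~$n$. None of these is needed here.

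Write $\Ker_i M$ for the submodule of elements that eventually vanish along the $i$-th axis, and $\Img_i M$ for the submodule of elements that lift arbitrarily far down this axis. In analogy with Fitting's lemma, we ask whether
\begin{equation}\label{eq:fitting}
M=\Ker_i M\oplus\Img_i M .
\end{equation}
If the two submodules intersect non-trivially, then a single minimality argument produces a lower block summand. Dually, if they do not span~$M$, then there is an upper block summand. If \eqref{eq:fitting} holds for all~$i$ and $M$ is indecomposable, then it takes only a few lines to see that $M$ is constant along all axes but at most one.

The only results on persistence modules that we quote are four general facts from~\cite{BCB}, stated in Section~\ref{sec:quoted}. They involve neither exactness conditions nor products of posets, and the proof in~\cite{LLO} depends on them as well.

\subsection{Related work}
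The preprint~\cite{Lerch} proves the theorem along the same lines as~\cite{LLO}. The other proofs that we know of treat special posets. Yi~\cite{Yi} adapts the functorial filtrations of~\cite{CB,CO} to~$\mathbb{R}^3$. Hem~\cite{Hem} uses functor calculus to obtain the decomposition over $[0,\infty]^2$ and over finite grids. In the latter setting, Hem also proves a splitting theorem for modules that are not pfd, which we do not consider.

Several of our ingredients are borrowed. The submodules $\Ker_i M$ and $\Img_i M$ are taken from~\cite[Section~5]{BCB} and go back to~\cite{CB,CO}. Inclusions such as the one in Lemma~\ref{lem:ker-im} appear in~\cite{CO,Yi}. Lemmas~\ref{lem:lift} and~\ref{lem:step} use the lifting technique of \cite[Lemma~5.4]{BCB} and \cite[Lemma~18]{LLO}. The final reduction to one parameter has a counterpart in~\cite{BCB}. The hypothesis $\Ker_i M\cap\Img_i M\neq0$ occurs in \cite[Lemma~5.8]{BCB} and \cite[Lemma~31]{LLO}, but only for modules whose squares give short exact sequences. What is new is that we remove this restriction by choosing a minimal block, much as one finds an associated prime by choosing a maximal annihilator. This allows \eqref{eq:fitting} to replace the earlier case analysis.

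\section{Background}

This section fixes the notation and states the results that we use without proof.

\subsection{Persistence modules}
Fix a field~$\field$. A \emph{persistence module}, or simply a \emph{module}, over a poset $Q$ is a functor $M$ from $Q$ to $\field$-vector spaces. It is \emph{pfd} if every $M(p)$ is finite-dimensional, and its \emph{support} is $\{p : M(p)\neq0\}$. For $m\in M(p)$ and $q\geq p$, we write $m|_q$ for the image of $m$ under the structure map $M(p\leq q)$. We say that $m$ \emph{vanishes at} $q$ if $m|_q=0$.

Taking linear duals pointwise gives a module $M^*$ over $Q^{\mathrm{op}}$, and $M^{**}\cong M$ when $M$ is pfd. We often use that a non-empty chain of subspaces of a finite-dimensional space has a smallest and a largest member.

\subsection{Interval modules and decompositions}\label{sec:quoted}
An \emph{interval} of $Q$ is a non-empty, convex and connected subset~$I$. The \emph{interval module} $\field_I$ is equal to $\field$ on $I$ and to $0$ elsewhere, with identity maps between comparable points of~$I$. A non-empty poset is \emph{directed} (resp.\ \emph{codirected}) if any two of its elements have a common upper (resp.\ lower) bound in it. Indecomposable modules are non-zero by convention.

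\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{BCB}}]\label{thm:decomp}
Let $M$ be a pfd module over a poset~$Q$.
\begin{enumerate}
\item[(a)] $M$ is a direct sum of indecomposable modules.
\item[(b)] If $Q$ is totally ordered, then $M$ is a direct sum of interval modules.
\end{enumerate}
\end{theorem}

\begin{lem}[{\cite[Lemmas~2.1 and~2.3]{BCB}}]\label{lem:split}
Let $Q$ be a poset.
\begin{enumerate}
\item[(a)] If $D\subseteq Q$ is directed and downward-closed, then every monomorphism $\field_D\hookrightarrow M$ of modules over $Q$ splits.
\item[(b)] If $Q$ is directed and codirected, then every pfd module with support $Q$ and with surjective structure maps has a summand isomorphic to~$\field_Q$.
\end{enumerate}
\end{lem}

\section{Middle exactness and blocks}\label{sec:mex}

From now on, $P=T_1\times\cdots\times T_n$ carries the product order. We write $p[i,t]$ for the point obtained from $p$ by replacing its $i$-th coordinate with~$t$, and $p\vee q$ for the coordinatewise maximum of $p$ and~$q$.

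\begin{defi}[{\cite[Section~3]{LLO}}]\label{def:mex}
Let $p\leq q$ in $P$, and suppose that $S=\{i : p_i<q_i\}$ has $k$ elements. For $A\subseteq S$, let $p^A$ be the point with coordinates $q_i$ for $i\in A$ and $p_i$ for $i\notin A$. These points form a \emph{$k$-cube}~$C$. The \emph{Koszul complex} $K_C(M)$ of a module $M$ has
\[
K_C(M)_d=\bigoplus_{|A|=k-d}M(p^A),\qquad 0\leq d\leq k,
\]
and its differential has components $(-1)^{|\{j\in A\,:\,j<i\}|}\,M(p^A\leq p^{A\cup\{i\}})$ for $i\in S\setminus A$. The module $M$ is \emph{$k$-middle exact} if $H_d(K_C(M))=0$ for every $k$-cube $C$ and every $0<d<k$. We call $M$ \emph{middle exact} if this holds for all $2\leq k\leq n$.
\end{defi}

Any choice of signs that makes the 2-dimensional faces anticommute gives an isomorphic complex; the iterated mapping cone used in~\cite{LLO} is one such choice. Koszul complexes commute with direct sums, so middle exactness passes to direct sums and to summands. Reversing the order of $P$ exchanges $A$ and $S\setminus A$, so $K_C(M^*)$ is isomorphic to the dual of $K_C(M)$, with degree $d$ turned into degree $k-d$. Hence the dual of a middle exact module is middle exact.

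\begin{lem}\label{lem:blocks}
Block modules are middle exact.
\end{lem}
\begin{proof}
Let $B$ be a block and let $C$ be as in Definition~\ref{def:mex}. The complex $K_C(\field_B)$ is zero if $p_i\notin B_i$ for some $i\notin S$. Otherwise it is isomorphic to the tensor product over $i\in S$ of the complexes $\field_{B_i}(p_i)\to\field_{B_i}(q_i)$, placed in degrees $1$ and~$0$. The $i$-th factor has $H_1=0$ if $B_i$ is upward-closed, and $H_0=0$ if $B_i$ is downward-closed. By the K\"unneth formula, non-zero homology in a degree $0<d<k$ would require indices $i\neq j$ such that $B_i$ is not upward-closed and $B_j$ is not downward-closed. Definition~\ref{def:block} excludes this.
\end{proof}

Two of the implications in Theorem~\ref{thm:main} follow. A block meets an $n$-cube in a block of that cube or not at all, which gives (i)$\Rightarrow$(ii). Every $k$-cube lies in an $n$-cube, since each axis has at least two elements. Applying Lemma~\ref{lem:blocks} over that $n$-cube gives (ii)$\Rightarrow$(iii).

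\subsection*{Outline of the proof}
It remains to prove (iii)$\Rightarrow$(i), and it is enough to do so for indecomposable modules. Section~\ref{sec:prelim} extracts the one consequence of middle exactness that we need. Section~\ref{sec:case1} treats the case where \eqref{eq:fitting} fails for some~$i$, and Section~\ref{sec:case2} the case where it holds for all~$i$.

\section{Preliminaries}\label{sec:prelim}

Middle exactness enters the rest of the proof only through the following lemma.

\begin{lem}\label{lem:lift}
Let $M$ be a middle exact module over $P$, and let $p\leq q$ differ at most in the $j$-th coordinate. Let $S$ be a non-empty set of indices other than~$j$, and let $t_i>p_i$ for each $i\in S$. If $m\in M(q)$ vanishes at $q[i,t_i]$ for all $i\in S$, then $m$ has a preimage in $M(p)$ that vanishes at $p[i,t_i]$ for all $i\in S$.
\end{lem}
\begin{proof}
We may assume that $p\neq q$. Let $C$ be the cube with minimum $p$ in which the neighbours of $p$ are $q$ and the points $p[i,t_i]$. Its dimension is $k=|S|+1\geq2$. By hypothesis,
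\[
(m,0,\ldots,0)\in M(q)\oplus\bigoplus_{i\in S}M(p[i,t_i])=K_C(M)_{k-1}
\]
is a cycle. It is therefore the boundary of an element of $K_C(M)_k=M(p)$, and this element is the required preimage.
\end{proof}

For a pfd module $M$ over $P$ and an index $i$, define
\[
(\Ker_i M)(p)=\bigcup_{t\geq p_i}\Ker M(p\leq p[i,t]),\qquad
(\Img_i M)(p)=\bigcap_{t\leq p_i}\Img M(p[i,t]\leq p).
\]
These are submodules of~$M$. Indeed, let $m\in M(p)$ and $q\geq p$. If $m$ vanishes at $p[i,t]$, then $m|_q$ vanishes at $q[i,\max(t,q_i)]$. If $t\leq q_i$ and $m$ has a preimage at $p[i,\min(t,p_i)]$, then $m|_q$ has a preimage at $q[i,t]$.

The union and the intersection run over chains of subspaces of $M(p)$, so each is attained at some~$t$. Taking annihilators pointwise therefore gives
\begin{equation}\label{eq:dual}
\Ker_i(M^*)=(\Img_i M)^\perp,\qquad \Img_i(M^*)=(\Ker_i M)^\perp .
\end{equation}

\begin{lem}\label{lem:ker-im}
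If $M$ is pfd and middle exact, then $\Ker_i M\subseteq\Img_j M$ for all $i\neq j$.
\end{lem}
\begin{proof}
A non-zero element of $(\Ker_i M)(q)$ vanishes at $q[i,t]$ for some $t>q_i$. By Lemma~\ref{lem:lift} with $S=\{i\}$, it has a preimage at $q[j,s]$ for every $s\leq q_j$.
\end{proof}

\begin{ex}
Let $M=\field_B$ be a block module. Then $\Ker_i M$ is $0$ if $B_i$ is upward-closed and $M$ otherwise, while $\Img_i M$ is $M$ if $B_i$ is downward-closed and $0$ otherwise. Thus \eqref{eq:fitting} fails for some $i$ exactly when $B$ is a lower or an upper block other than~$P$.
\end{ex}

\section{Case 1: kernel and image are not complementary on some axis}\label{sec:case1}

The goal of this section is the following statement.

\begin{prop}\label{prop:case1}
Let $M$ be a pfd middle exact module over $P$, and let $1\leq i\leq n$. If $\Ker_i M\cap\Img_i M\neq0$, then $M$ has a lower block summand. If $\Ker_i M+\Img_i M\neq M$, then $M$ has an upper block summand.
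\end{prop}

Throughout the section, $M$ is pfd and middle exact. We number the axes so that the index in the proposition is~$1$.

\subsection{Submodules supported in a lower block}
For a lower block $D=D_1\times\cdots\times D_n$, define submodules $\Gamma_D$ and $E_D$ of $M$ by
\begin{align*}
\Gamma_D(p)&=\{m\in M(p) : m|_r=0\text{ for all }r\geq p\text{ with }r\notin D\},\\
E_D&=\Gamma_D\cap\Img_1 M.
\end{align*}
Thus $\Gamma_D$ is the largest submodule of $M$ whose support is contained in~$D$.

\begin{lem}\label{lem:step}
Let $p\leq q$ differ at most in the $j$-th coordinate. Then every element $m\in\Gamma_D(q)\cap(\Img_j M)(q)$ has a preimage in $\Gamma_D(p)$.
\end{lem}
\begin{proof}
We may assume that $m\neq0$, so that $q$ and $p$ lie in~$D$. Let $S$ be the set of indices $i\neq j$ with $D_i\neq T_i$. For $i\in S$, the kernels of the maps $M(p\leq p[i,t])$ with $t\in T_i\setminus D_i$ form a chain. Choose $t_i\in T_i\setminus D_i$ giving the smallest one.

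Since $m\in\Gamma_D(q)$, it vanishes at $q[i,t_i]$ for all $i\in S$. So it has a preimage $m'\in M(p)$ that vanishes at $p[i,t_i]$ for all $i\in S$. This follows from Lemma~\ref{lem:lift} if $S\neq\emptyset$, and from $m\in(\Img_j M)(q)$ if $S=\emptyset$.

To see that $m'\in\Gamma_D(p)$, let $r\geq p$ satisfy $r_i\notin D_i$ for some~$i$. If $i=j$, then $r\geq q$, so $m'|_r=m|_r=0$. If $i\neq j$, then $i\in S$, and by the choice of $t_i$ the element $m'$ already vanishes at $p[i,r_i]\leq r$.
\end{proof}

\begin{lem}\label{lem:surj}
If $D_1\neq T_1$, then all structure maps of $E_D$ are surjective.
\end{lem}
\begin{proof}
As $D_1\neq T_1$, we have $\Gamma_D\subseteq\Ker_1 M$. Hence $\Gamma_D\subseteq\Img_j M$ for all $j\geq2$, by Lemma~\ref{lem:ker-im}.

Let $p\leq q$ and $m\in E_D(q)$. Choose $s\leq p_1$ such that $(\Img_1 M)(p)$ is the image of $M(p[1,s]\leq p)$. Descend from $q$ to $p[1,s]$ by lowering the coordinates $1,2,\ldots,n$ in this order. Lemma~\ref{lem:step} applies at the first step because $m\in(\Img_1 M)(q)$, and at each later step because $\Gamma_D\subseteq\Img_j M$. We obtain $m'\in\Gamma_D(p[1,s])$ with $m'|_q=m$. Then $m'|_p$ is a preimage of~$m$, and it lies in $E_D(p)$ by the choice of~$s$.
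\end{proof}

\subsection{Proof of Proposition~\ref{prop:case1}}
We look for a block $D$ such that the support of $E_D$ is all of~$D$.

\begin{proof}
Suppose that $\Ker_1 M\cap\Img_1 M$ contains a non-zero element $m$ at some point $a\in P$. Let $\DD$ be the set of lower blocks $D$ such that $D_1\neq T_1$ and $E_D(a)\neq0$. It is non-empty: $m$ vanishes at $a[1,u]$ for some $u>a_1$, so $\{r\in P : r_1<u\}$ belongs to~$\DD$.

Every member of $\DD$ contains~$a$. Hence the intersection $D$ of a non-empty chain $(D^\lambda)$ in $\DD$ is a lower block with $D_1\neq T_1$. Moreover $E_D(a)=\bigcap_\lambda E_{D^\lambda}(a)$ is non-zero, being the smallest member of a chain of non-zero subspaces of $M(a)$. By Zorn's lemma, $\DD$ has a minimal element, which we now denote by~$D$.

We claim that $E_D$ has support~$D$. Suppose instead that $E_D(q)=0$ for some $q\in D$. Then $a\vee q\in D$, and $E_D(a\vee q)=0$ by Lemma~\ref{lem:surj}. Going up from $a$ to $a\vee q$ one coordinate at a time, we find points $a\leq p<p[j,t]$ of $D$ such that
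\[
E_D(p)\neq0\qquad\text{and}\qquad E_D(p[j,t])=0 .
\]
The set $D'=\{r\in D : r_j<t\}$ is a lower block strictly contained in~$D$. A point $r\geq p$ outside $D'$ is either outside $D$ or above $p[j,t]$, and in both cases all elements of $E_D(p)$ vanish at~$r$. Thus $E_{D'}(p)=E_D(p)\neq0$. Lemma~\ref{lem:surj}, applied to $D'$, gives $E_{D'}(a)\neq0$. So $D'\in\DD$, which contradicts the minimality of $D$ and proves the claim.

The poset $D$ is a product of totally ordered sets, hence directed and codirected. By the claim and Lemma~\ref{lem:surj}, we can apply Lemma~\ref{lem:split}(b) to the restriction of $E_D$ to~$D$. Since $E_D$ is zero outside~$D$, this yields a monomorphism $\field_D\hookrightarrow E_D\subseteq M$ over~$P$. It splits by Lemma~\ref{lem:split}(a), which proves the first assertion.

If $\Ker_1 M+\Img_1 M\neq M$, then $\Ker_1(M^*)\cap\Img_1(M^*)\neq0$ by~\eqref{eq:dual}. By the first assertion, the middle exact module $M^*$ has a summand $\field_U$, where $U$ is a lower block of $P^{\mathrm{op}}$, that is, an upper block of~$P$. Dualizing again shows that $M$ has an upper block summand.
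\end{proof}

\section{Case 2: kernel and image are complementary on every axis}\label{sec:case2}

In the remaining case, indecomposability reduces the problem to one parameter.

\begin{prop}\label{prop:case2}
Let $M$ be an indecomposable pfd middle exact module over $P$ such that $M=\Ker_i M\oplus\Img_i M$ for all~$i$. Then $M\cong\field_B$ for a band~$B$.
\end{prop}
\begin{proof}
Since $M$ is indecomposable, each pair $(\Ker_i M,\Img_i M)$ is either $(0,M)$ or $(M,0)$. The second possibility occurs for at most one index: if it occurred for $i\neq j$, then Lemma~\ref{lem:ker-im} would give $M=\Ker_i M\subseteq\Img_j M=0$. After renumbering the axes, we thus have $\Ker_i M=0$ and $\Img_i M=M$ for all $i\geq2$. This says that the structure maps along the axes $2,\ldots,n$ are bijective.

Write $P=T_1\times Q$ and fix $c\in Q$. The structure maps
\[
M(t,x)\longrightarrow M(t,x\vee c)\longleftarrow M(t,c)
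\]
are isomorphisms, natural in $(t,x)\in T_1\times Q$. So $M$ is isomorphic to the pullback of the module $M(-,c)$ along the projection $P\to T_1$. By Theorem~\ref{thm:decomp}(b), it is a direct sum of modules $\field_{J\times Q}$ with $J$ an interval of~$T_1$. The sum has a single term because $M$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) were shown in Section~\ref{sec:mex}. Assume (iii). By Theorem~\ref{thm:decomp}(a), $M$ is a direct sum of indecomposable modules, all of them pfd and middle exact. Each one is a block module, by Proposition~\ref{prop:case1} if it fails \eqref{eq:fitting} for some~$i$, and by Proposition~\ref{prop:case2} otherwise.
\end{proof}

\end{document}
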